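\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\E{\mathbb E}
\def\cD{\mathcal D}\def\cF{\mathcal F}\def\ve{\varepsilon}
\def\id{\operatorname{id}}\def\gr{\operatorname{gr}}

\title{A short proof of the convergence of localized disturbance flows to the coalescing Brownian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Norris and Turner showed that compositions of small, localized, randomly rotated maps of the circle converge weakly to the coalescing Brownian flow, in a Skorokhod-type space of weak flows. We give a short proof, which includes the existence and uniqueness of the limit. It rests on one deterministic estimate: a Lipschitz function of a weak flow can be replaced by a Lipschitz function of finitely many of its values, with an error controlled by the oscillation of finitely many trajectories. No completeness, separability or compactness property of the flow space is used. We also observe that a localized disturbance is automatically small.
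\end{abstract}

\section{Introduction}

The subject of this paper is a scaling limit for random order-preserving maps of the circle. Our aim is a short proof of Theorem~\ref{main}, which is due to Norris and Turner \cite[Theorem 6.2]{NT15}. It states that a disturbance flow is close in law to the coalescing Brownian flow when its disturbance is small and localized. The result was developed for use in the Hastings--Levitov model of planar growth \cite{NT12}.

In a disturbance flow, one fixed map of the circle is applied repeatedly, each time in a new and uniformly random position. Each point then performs a centred random walk. Well separated points move almost independently, and no two points can cross. So finitely many trajectories should resemble the coalescing Brownian motions of Arratia \cite{Arr}. The theorem says more, since it compares the maps of the flow over all time intervals at once.

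There are several ways to treat the limit as a single random object. T\'oth and Werner \cite{TW} construct trajectories from all starting points out of a countable family. Fontes et al.\ \cite{FINR} work with compact sets of paths, and Berestycki, Garban and Sen \cite{BGS} with crossings of tubes. That non-crossing allows one to pass from finitely many trajectories to a whole flow is a theme of Fontes and Newman \cite{FN} and of Freeman and Swart \cite{FS}. We use the weak flow space of \cite{NT15}, in which Bell \cite{Bell} has treated more general diffusive limits. Recently, Chen, Li, Procaccia and Zong \cite{CLPZ} obtained convergence of disturbance flows in the topology of \cite{FINR}, and Zong \cite{Zong} obtained rates of convergence at fixed times. Both works impose further conditions on the closing of small gaps.

The proof in \cite{NT15} encodes a flow by countably many trajectories and inverts the encoding. For this, the flow space is shown to be complete and separable, and its Borel sets are identified. The range of the encoding is then characterized and shown to be measurable and of full measure, and the inverse is shown to be measurable and continuous (Propositions A.7--A.11 there). We approximate the test function instead. Lemma~\ref{approx} replaces any Lipschitz function of a flow by a function of finitely many real variables. This one lemma gives the measurability of the limit flow, the uniqueness of its law, and the convergence. For trajectories, a single application of the martingale central limit theorem gives both convergence and uniqueness, so no covariation has to be identified in a limit.

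Several ingredients are borrowed. Trapping a trajectory between trajectories from a grid is used in \cite[Propositions A.10 and A.11]{NT15}. The formula in Lemma~\ref{approx} is McShane's \cite{McS}, with a penalty term added. Restarting coalesced paths with fresh noise is the uniqueness argument sketched for \cite[Proposition 2.2]{NT15}, and the absorption of gaps at zero is used in \cite[Proposition 2.3]{NT15}. We restart the paths before taking the limit, when they first come close; Zong \cite[Section 2]{Zong} decouples paths at the same times by a finer construction. Our construction of the limit is of the kind used in \cite{TW}. We take definitions from \cite{NT15}, but no results, and otherwise rely only on textbook stochastic calculus and weak convergence. We do not recover the structural results of \cite{NT15} on the flow space, which have their own interest, and we do not discuss the local limit on the line.

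Section~\ref{traj} deals with trajectories. Section~\ref{space} recalls the flow space and proves the approximation lemma. The coalescing Brownian flow is constructed in Section~\ref{cbf}, and the theorem is proved in Section~\ref{conv}. Two routine measurability statements, printed in italics where they occur, are checked in the Appendix, which ends with a list of notation.

\section{The disturbance flow and its trajectories}\label{traj}

Let $\cD$ be the set of pairs $f=\{f^-,f^+\}$ consisting of the left-continuous and right-continuous versions of a nondecreasing function on $\R$ with $f^\pm(x+1)=f^\pm(x)+1$. Put $\tilde f(x)=f^+(x)-x$. A \emph{disturbance} is an element of
\[
\cD^*=\Bigl\{f\in\cD\setminus\{\id\}:\int_0^1\tilde f(x)\,dx=0\Bigr\}.
\]
Define $\rho=\rho(f)$ by $\rho\int_0^1\tilde f(x)^2dx=1$. Let $\lambda(f)$ be the infimum of those $\lambda\in(0,1]$ for which
\begin{equation}\label{loc}
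\rho\int_0^1|\tilde f(x+a)\tilde f(x)|\,dx\le\lambda\qquad\text{for all }a\in[\lambda,1-\lambda].
\end{equation}
The limit in \cite{NT15} is $\rho(f)\to\infty$ and $\lambda(f)\to0$. The first condition follows from the second.

\begin{lemma}\label{small}
For $f\in\cD^*$, we have $1/\rho(f)\le\sup|\tilde f|\le6\lambda(f)$.
\end{lemma}

\begin{proof}
Set $M=\sup|\tilde f|$ and $L=\int_0^1|\tilde f|$. If $\tilde f(x)=c>0$, then $\tilde f(x+u)\ge c-u$ for $u\ge0$. Since $\tilde f$ has mean zero, this forces $c\le1/2$, and then $L\ge c^2/2$. Negative values are treated symmetrically, so $M\le1/2$ and $L\ge M^2/2$. In particular, $1/\rho\le M^2\le M$.

The left side of \eqref{loc} is at most $1$ for every $a$, by Cauchy--Schwarz. Integrating over $a\in[0,1]$ gives $\rho L^2\le3\lambda(f)$. Also $1\le\rho ML$. Hence $M^2/2\le L\le\rho ML^2\le3\lambda(f)M$.
\end{proof}

Let $(T_n:n\in\Z)$ be either the ordered atoms of a Poisson process of rate $\rho$, with $T_0\le0<T_1$, or the lattice times $T_n=n/\rho$. Independently, let $(\Theta_n:n\in\Z)$ be independent and uniform on $(0,1]$. For a bounded interval $I$, let $\Phi_I^\pm$ be the composition, in order of time, of the maps
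\[
x\mapsto f^\pm(x-\Theta_n)+\Theta_n,\qquad T_n\in I.
\]
The discontinuities of each new map almost surely avoid the countably many values taken by the preceding composition on its intervals of constancy. So, after discarding a null set, $\Phi_I\in\cD$ for all $I$. The family $\Phi=(\Phi_I)$ is the \emph{Poisson} or \emph{lattice disturbance flow}. Its \emph{trajectory} from $e=(s,x)$ is $(\Phi^+_{(s,t]}(x):t\ge s)$.

Fix starting points $e_k=(s_k,x_k)$, $k=1,\dots,K$, and put $s_0=\min_ks_k$ and $s_{jk}=s_j\vee s_k$. We regard a path from $e_k$ as defined on $[s_0,\infty)$ and equal to $x_k$ up to time $s_k$. Write $|a|_\circ$ for the distance from $a$ to $\Z$. Filtrations are taken with their usual augmentation.

For $\delta>0$, call $X=(X^1,\dots,X^K)$ a \emph{$\delta$-system} if, in some common filtration, the following hold for all $j,k$.
\begin{itemize}
\item[(i)] $X^k$ is a cadlag square-integrable martingale starting from $e_k$, with jumps of size at most $\delta$.
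\item[(ii)] For each $\ell\in\Z$, the process $(|X^j_t-X^k_t-\ell|:t\ge s_{jk})$ is a martingale.
\item[(iii)] The predictable covariation is
\[
\langle X^j,X^k\rangle_t=\int_{(s_{jk},t]}b(X^j_{r-}-X^k_{r-})\,dA_r.
\]
Here $b$ and $A$ are nonrandom, $b(0)=1$, $|b(a)|\le\delta$ whenever $|a|_\circ\ge\delta$, and $A$ is nondecreasing and right-continuous with $|A_t-t|\le\delta$.
\end{itemize}

The trajectories of either disturbance flow form a $\delta$-system with $\delta=6\lambda(f)$. Indeed, $X^k$ jumps by $\tilde f(X^k_{T_n-}-\Theta_n)$ at each time $T_n>s_k$, and this jump has conditional mean zero. So (i) and (iii) follow from Lemma~\ref{small} and \eqref{loc}, with
\[
b(a)=\rho\int_0^1\tilde f(x+a)\tilde f(x)\,dx,
\]
and with $A_t=t$ in the Poisson case and $A_t=\lfloor\rho t\rfloor/\rho$ in the lattice case. The maps $\Phi_I^+$ preserve order and commute with integer shifts. So the process in (ii) is the martingale $X^j-X^k-\ell$ multiplied by its sign at time $s_{jk}$.

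Say that two continuous paths $Z^j$ and $Z^k$ \emph{meet} at time $t$ if $t\ge s_{jk}$ and $Z^j_t-Z^k_t\in\Z$. Write $T^{jk}$ for the first such time. Call $Z=(Z^1,\dots,Z^K)$ a \emph{coalescing system} if each $Z^k$ is a continuous local martingale starting from $e_k$, in a common filtration, and
\[
\langle Z^j,Z^k\rangle_t=(t-T^{jk})^+\qquad\text{for all }j,k.
\]
Each $Z^k$ is then a Brownian motion, by L\'evy's characterization. Moreover $\langle Z^j-Z^k\rangle$ is constant after $T^{jk}$, so $Z^j-Z^k$ is too. It follows that a coalescing system is a $\delta$-system for every $\delta>0$, with $b=1_\Z$ and $A_t=t$.

Let $\beta^1,\dots,\beta^K$ be independent Brownian motions starting from $e_1,\dots,e_K$. Define $Z=\Gamma(\beta)$ recursively by Arratia's rule. Let $\sigma_k\in[s_k,\infty]$ be the first time that $\beta^k$ meets one of $Z^1,\dots,Z^{k-1}$, and let $J$ be the least index met at that time. Then $Z^k$ equals $\beta^k$ up to $\sigma_k$ and has the increments of $Z^J$ afterwards.

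\begin{proposition}\label{exist}
$\Gamma(\beta)$ is a coalescing system in the filtration of $\beta$.
\end{proposition}

\begin{proof}
Suppose that $(Z^1,\dots,Z^{k-1})$ is one. By construction, $Z^k$ is a continuous local martingale with $\langle Z^k\rangle_t=(t-s_k)^+$. Let $i<k$. Since $\beta^k$ is independent of $Z^i$, the covariation $\langle Z^i,Z^k\rangle$ vanishes up to $\sigma_k$. Afterwards it has the increments of $\langle Z^i,Z^J\rangle$, so it equals $(t-\sigma_k\vee T^{iJ})^+$. Finally, $Z^i$ meets $Z^k$ at time $t$ exactly when $t\ge\sigma_k$ and $t\ge T^{iJ}$, so $T^{ik}=\sigma_k\vee T^{iJ}$.
\end{proof}

We use the martingale central limit theorem \cite[Chapter 7, Theorem 1.4]{EK} in the following form. Consider a sequence of $\R^K$-valued cadlag square-integrable martingales starting from $(x_1,\dots,x_K)$, whose jumps are bounded by constants tending to $0$. If their predictable covariations at each time $t$ converge in probability to $(t-s_k)^+1_{\{j=k\}}$, then they converge weakly to $\beta$ in the Skorokhod space.

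\begin{proposition}\label{fdd}
Any sequence of $\delta_n$-systems with $\delta_n\to0$ converges weakly to $\Gamma(\beta)$ in the Skorokhod space. In particular, every coalescing system has the law of $\Gamma(\beta)$.
\end{proposition}

\begin{proof}
We omit the index $n$. Adjoin to the filtration independent Brownian motions $B^1,\dots,B^K$, and set
\begin{gather*}
\tau_k=\inf\{t:\ t\ge s_{jk}\text{ and }|X^j_t-X^k_t|_\circ<\delta\text{ for some }j<k\},\\
W^k_t=X^k_{t\wedge\tau_k}+B^k_t-B^k_{t\wedge\tau_k}.
\end{gather*}
By (iii), both $\langle X^k\rangle_t$ and $\langle W^k\rangle_t$ are within $2\delta$ of $(t-s_k)^+$. For $j<k$ and $s_{jk}<r\le\tau_k$, we have $|X^j_{r-}-X^k_{r-}|_\circ\ge\delta$, so
\[
|\langle W^j,W^k\rangle_t|=|\langle X^j,X^k\rangle_{t\wedge\tau_j\wedge\tau_k}|\le\delta(t-s_0+2\delta).
\]
Hence $W$ converges weakly to $\beta$, and each $X^k$ separately converges weakly to a Brownian motion. The laws of $(X,W)$ are therefore tight, and any limit point $(Z,\beta)$ is continuous. By Skorokhod's representation theorem, we may suppose that $(X,W)\to(Z,\beta)$ locally uniformly, almost surely, along a subsequence. It suffices to show that $Z=\Gamma(\beta)$.

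If $t<\min_{j<k}T^{jk}$, then $|Z^j-Z^k|_\circ$ is bounded away from $0$ on $[s_{jk},t]$ for each $j<k$. So eventually $\tau_k\ge t$ and $X^k_t=W^k_t$. Thus $Z^k=\beta^k$ until $Z^k$ meets a path of lower index.

The martingales in (ii) are bounded in $L^2$ at each time, uniformly in $n$. So $(|Z^j_t-Z^k_t-\ell|:t\ge s_{jk})$ is a martingale in its own filtration. Being nonnegative, it stays at $0$ once it gets there. Thus $Z^j-Z^k$ is constant after $T^{jk}$.

These two properties are the rule defining $\Gamma(\beta)$. For the last assertion, take a constant sequence.
\end{proof}

\section{Approximation of functions on the weak flow space}\label{space}

For $f\in\cD$, the \emph{graph} $\gr f=\{(p,q):f^-(p)\le q\le f^+(p)\}$ is monotone:
\begin{equation}\label{mono}
(p,q),(p',q')\in\gr f\ \text{ and }\ p<p'\quad\Longrightarrow\quad q\le q'.
\end{equation}
It meets each line $p+q=2t$ in a single point, written $(t-f^\times(t),t+f^\times(t))$. Both coordinates of this point are nondecreasing in $t$, so $f^\times$ is $1$-Lipschitz, and it has period $1$. The metric on $\cD$ is $d_\cD(f,g)=\|f^\times-g^\times\|$, where $\|\cdot\|$ is the supremum norm. Note that $2d_\cD(f,\id)$ is the largest value of $|q-p|$ on $\gr f$.

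Write $K=J\oplus I$ when the bounded interval $K$ is the disjoint union of intervals $J$ and $I$, with $J$ to the left of $I$. A \emph{weak flow} is a family $\phi=(\phi_I)$ in $\cD$, indexed by bounded intervals, with $\phi_\varnothing=\id$ and
\begin{equation}\label{wf}
\phi_I^-\circ\phi_J^-\le\phi_K^-\le\phi_K^+\le\phi_I^+\circ\phi_J^+\qquad\text{whenever }K=J\oplus I.
\end{equation}
It is \emph{cadlag} if $\phi_{(s,t)}\to\id$ as $s\uparrow t$ and $\phi_{(t,u)}\to\id$ as $u\downarrow t$, for every $t$. It is \emph{continuous} if, in addition, $\phi_I$ depends only on the endpoints $s\le t$ of $I$ and is the identity when $s=t$. In that case we write $\phi_I=\phi_{ts}$. The spaces $D^\circ(\R,\cD)$ and $C^\circ(\R,\cD)$ of cadlag and continuous weak flows will be abbreviated to $D^\circ$ and $C^\circ$.

The metrics of \cite{NT15} are $d_C=\sum_{n\ge1}2^{-n}(d_C^{(n)}\wedge1)$ on $C^\circ$ and $d_D=\sum_{n\ge1}2^{-n}(d_D^{(n)}\wedge1)$ on $D^\circ$, where
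\begin{align*}
d_C^{(n)}(\phi,\psi)&=\sup\{d_\cD(\phi_I,\psi_I):\bar I\subseteq(-n,n)\},\\
d_D^{(n)}(\phi,\psi)&=\inf_\kappa\Bigl\{\gamma(\kappa)\vee\sup_I\bigl\|\chi_n(I)\phi_I^\times-\chi_n(\kappa I)\psi_{\kappa I}^\times\bigr\|\Bigr\}.
\end{align*}
Here $\kappa$ runs over the increasing homeomorphisms of $\R$, and
\[
\gamma(\kappa)=\|\kappa-\id\|\vee\sup_{s<t}\Bigl|\log\frac{\kappa(t)-\kappa(s)}{t-s}\Bigr|,\qquad
\chi_n(I)=0\vee\Bigl(n+1-\sup_{t\in I}|t|\Bigr)\wedge1.
\]
We use the formula for $d_C$ on all of $D^\circ$. The choice $\kappa=\id$ gives $d_D^{(n)}\le d_C^{(n+1)}$, so
\begin{equation}\label{dom}
d_D\le2d_C.
\end{equation}
Borel sets in $C^\circ$ and $D^\circ$ refer to $d_C$ and $d_D$ respectively. By \eqref{dom}, a Borel measure on $C^\circ$ is also one on $D^\circ$. The disturbance flows clearly lie in $D^\circ$, and \emph{they are Borel random variables in $D^\circ$}.

For $e=(s,x)$ and $t\ge s$, put $Z^e_t(\phi)=\phi^+_{(s,t]}(x)$. \emph{Each $Z^e_t$ is a Borel function on $C^\circ$.} We shall use the weak flow property in the form
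\begin{equation}\label{ongraph}
\bigl(\phi_J^+(x),\phi_K^+(x)\bigr)\in\gr\phi_I\qquad\text{whenever }K=J\oplus I.
\end{equation}
The upper bound here is part of \eqref{wf}. For the lower bound, let $y\downarrow x$ in $\phi_K^-(y)\ge\phi_I^-(\phi_J^-(y))\ge\phi_I^-(\phi_J^+(x))$. In particular, $|\phi_K^+(x)-\phi_J^+(x)|\le2d_\cD(\phi_I,\id)$. So, for $\phi\in D^\circ$ and $t>s$, we have $Z^e_r(\phi)\to\phi^+_{(s,t)}(x)$ as $r\uparrow t$, and $Z^e(\phi)$ is a continuous path if $\phi\in C^\circ$.

Fix an integer $m\ge1$ and put $h=m^{-4}$. Call the points of $h\Z\cap[-m,m)$ \emph{grid times}. Let $F_m$ be the set of the $2m^6$ points $(s,x)$ with $s$ a grid time and $x\in m^{-1}\Z\cap[0,1)$. For paths $z=(z^e:e\in F_m)$, set
\[
v_m(z)=\max_{e=(s,x)\in F_m}\ \sup_{s\le t\le s+h}|z^e_t-x|.
\]
For $\phi\in D^\circ$, define
\begin{align*}
w_m(\phi)&=1/m+v_m\bigl(Z^e(\phi):e\in F_m\bigr),\\
\pi_m(\phi)&=\bigl(Z^e_u(\phi):e=(s,x)\in F_m,\ u\ge s\text{ a grid time}\bigr).
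\end{align*}
Thus $\pi_m(\phi)$ is a vector in a finite-dimensional space, to which we give the maximum norm $|\cdot|$.

\begin{lemma}\label{compare}
For all $\phi,\psi\in D^\circ$,
\[
d_C(\phi,\psi)\le|\pi_m(\phi)-\pi_m(\psi)|+w_m(\phi)+w_m(\psi)+2/m.
\]
\end{lemma}

\begin{proof}
Write $w=w_m(\phi)$, $w'=w_m(\psi)$ and $\Delta=|\pi_m(\phi)-\pi_m(\psi)|$. Call an interval \emph{short} if it is $(s,t]$ or $(s,t)$, with $s$ a grid time and $s\le t\le s+h$. If $J$ is short, then $|\phi_J^+(x)-x|\le w-1/m$ for all $x\in m^{-1}\Z$. So, by \eqref{mono},
\begin{equation}\label{short}
|q-p|\le w\qquad\text{for all }(p,q)\in\gr\phi_J.
\end{equation}

Let $I$ be nonempty, with $\bar I\subseteq(-m,m)$. Let $s$ be the last grid time which is less than every point of $I$, and let $K$ be the interval obtained by extending $I$ to the left as far as $s$, with $s$ excluded. Let $u$ be the last grid time in $K\cup\{s\}$. Then
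\[
K=J\oplus I=(s,u]\oplus J'
\]
with $J$ and $J'$ short. For $x\in m^{-1}\Z$, put $(p_x,q_x)=(\phi_J^+(x),\phi_K^+(x))$. Applying \eqref{ongraph} to both decompositions of $K$, and using \eqref{short}, we get
\[
(p_x,q_x)\in\gr\phi_I,\qquad|p_x-x|\le w,\qquad|q_x-\phi^+_{(s,u]}(x)|\le w.
\]
Define $(p'_x,q'_x)\in\gr\psi_I$ in the same way. Then $|p'_x-x|\le w'$ and $|q_x-q'_x|\le\Delta+w+w'$.

Now fix $t$ and put $d=\phi_I^\times(t)-\psi_I^\times(t)$. There are points $(p,q)\in\gr\phi_I$ and $(p+d,q-d)\in\gr\psi_I$. If $d>w+w'+1/m$, we can find $x\in m^{-1}\Z$ with $p+w<x<p+d-w'$. Then $p<p_x$ and $p'_x<p+d$. By \eqref{mono}, $q\le q_x$ and $q'_x\le q-d$, so $d\le q_x-q'_x\le\Delta+w+w'$. In either case, $d\le\Delta+w+w'+1/m$.

By symmetry, this bound holds for $|d|$, and hence for $d_C^{(m)}(\phi,\psi)$. The terms of $d_C$ with $n>m$ add at most $2^{-m}\le1/m$.
\end{proof}

Call $G:D^\circ\to[0,1]$ a \emph{test function} if $|G(\phi)-G(\psi)|\le d_C(\phi,\psi)$ for all $\phi,\psi$.

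\begin{lemma}\label{approx}
For every test function $G$ and every $m$, there is a $1$-Lipschitz function $H_m$, with values in $[0,1]$, such that
\[
|G(\phi)-H_m(\pi_m(\phi))|\le3\,(w_m(\phi)\wedge1)\qquad\text{for all }\phi\in D^\circ.
\]
\end{lemma}

\begin{proof}
Set
\[
H_m(z)=1\wedge\inf_{\psi\in D^\circ}\bigl\{G(\psi)+w_m(\psi)+|z-\pi_m(\psi)|\bigr\}.
\]
This is $1$-Lipschitz. Taking $\psi=\phi$ gives $H_m(\pi_m(\phi))\le G(\phi)+w_m(\phi)$. Lemma~\ref{compare} gives $G(\phi)\le H_m(\pi_m(\phi))+w_m(\phi)+2/m$. It remains to note that $w_m\ge1/m$ and that $G$ and $H_m$ take values in $[0,1]$.
\end{proof}

The error is small for Brownian trajectories, however they depend on one another. If each $Y^e$ is a Brownian motion starting from $e$, then Doob's $L^4$ inequality gives $\E\,v_m(Y)^4\le2m^6\cdot10h^2=20m^{-2}$. This is summable, so
\begin{equation}\label{osc}
v_m(Y)\to0\qquad\text{almost surely as }m\to\infty.
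\end{equation}

\section{The coalescing Brownian flow}\label{cbf}

On $C^\circ$, write $s(e)$ for the time coordinate of $e$, let $\cF_t=\sigma(Z^e_r:e\in\R^2,\ s(e)\le r\le t)$, and let $T^{ee'}$ be the first meeting time of $Z^e$ and $Z^{e'}$. The limit law is specified by the following statement, which is part of \cite[Theorem 3.1]{NT15}.

\begin{theorem}\label{limit}
There is exactly one Borel probability measure $\mu_A$ on $C^\circ$ such that, for all $e,e'\in\R^2$, the processes $(Z^e_t:t\ge s(e))$ and $(Z^e_tZ^{e'}_t-(t-T^{ee'})^+:t\ge s(e)\vee s(e'))$ are continuous local martingales for $(\cF_t)$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} By Proposition~\ref{fdd}, any such measure $\mu$ has the following property:
\begin{equation}\label{grid}
\text{for every $m$, the family $(Z^e:e\in F_m)$ has the law of $\Gamma(\beta)$.}
\end{equation}
This property alone determines $\mu$. For, by Lemma~\ref{approx} and \eqref{osc}, it determines $\int G\,d\mu=\lim_m\int H_m\circ\pi_m\,d\mu$ for every test function $G$. And the indicator of a closed set $C\subseteq C^\circ$ is the decreasing limit of $(1-k\,d_C(\cdot,C))^+$, which is a multiple of a test function.

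\emph{Construction.} Let $S$ be a countable additive subgroup of $\R$ containing $\Q$. Enumerate $S^2$ and apply Arratia's rule to a sequence of independent Brownian motions. By Proposition~\ref{exist}, this gives paths $(Y^e:e\in S^2)$ of which every finite subfamily is a coalescing system, in one common filtration. We discard a null set so that \eqref{osc} holds and paths keep a constant difference after meeting. Then the paths do not cross, and $Y^{(s,x+1)}=Y^{(s,x)}+1$.

Given $t$ and $m>|t|$, there is a grid time $s$ with $s<t\le s+h$, and $|Y_t^{(s,x)}-x|\le v_m(Y)$ for all $x\in m^{-1}\Z$. Hence
\begin{equation}\label{dense}
\text{for every $t$, the set $\{Y^e_t:s(e)<t\}$ is dense in $\R$.}
\end{equation}
For $s\le t$, define
\[
\Psi^-_{ts}(x)=\sup\{Y^e_t:Y^e_s<x\},\qquad\Psi^+_{ts}(x)=\inf\{Y^e_t:Y^e_s>x\},
\]
where $e$ runs over the points of $S^2$ with $s(e)\le s$. These functions are nondecreasing, commute with integer shifts, and are respectively left-continuous and right-continuous. By non-crossing and \eqref{dense}, they are finite and satisfy $\Psi^-_{ts}(x)\le\Psi^+_{ts}(x)\le\Psi^-_{ts}(y)$ for $x<y$. So $\Psi_{ts}\in\cD$, and $\Psi_{tt}=\id$.

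Let $s\le t\le u$, and suppose that $s(e')\le t$ and $Y^{e'}_t>\Psi^+_{ts}(x)$. Then there is an $e$ with $s(e)\le s$, $Y^e_s>x$ and $Y^e_t<Y^{e'}_t$, so $\Psi^+_{us}(x)\le Y^e_u\le Y^{e'}_u$. The infimum over $e'$ gives $\Psi^+_{us}\le\Psi^+_{ut}\circ\Psi^+_{ts}$. The inequality for $\Psi^-$ is symmetric, so $\Psi$ is a weak flow.

Fix $t$ and $\ve>0$. By \eqref{dense}, there are finitely many paths, started before $t$, whose integer translates visit every open interval of length $\ve$ at time $t$. For $r\le r'$ close enough to $t$, these paths have started by time $r$, and at times $r$ and $r'$ they are within $\ve$ of their positions at time $t$. Given $p$, one of the translates has $Y_t\in(p+\ve,p+2\ve)$. Then $Y_r>p$, so $\Psi^+_{r'r}(p)\le Y_{r'}\le p+3\ve$. Similarly $\Psi^-_{r'r}(p)\ge p-3\ve$. Hence $\Psi\in C^\circ$.

\emph{The law of $\Psi$.} For $e=(s,x)\in S^2$ and $t\ge s$,
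\[
Y^e_t\le\Psi^+_{ts}(x)\le Y_t^{(s,x+1/n)},\qquad\E\bigl(Y_t^{(s,x+1/n)}-Y^e_t\bigr)=1/n.
\]
Let $n\to\infty$ for rational $t$, and use continuity in $t$. After discarding another null set, we have $Z^e(\Psi)=Y^e$ for all $e\in S^2$. So $\pi_m(\Psi)$ is a random vector and $w_m(\Psi)\to0$. By Lemma~\ref{approx}, $G(\Psi)=\lim_mH_m(\pi_m(\Psi))$ is measurable for every test function $G$. Taking $G=d_C(\cdot,C)$ for closed $C\subseteq C^\circ$, we see that $\Psi$ is a Borel random variable in $C^\circ$.

Its law $\mu_A$ satisfies \eqref{grid}, by Proposition~\ref{fdd}, and so does not depend on $S$. Let $M$ be either of the two processes in the statement, let $r<t$ be times in its domain, and let $B\in\cF_r$. The event $B$ involves only countably many starting points, so we can choose $S$ with these points, $e$ and $e'$ all in $S^2$. Then $\int_B(M_t-M_r)\,d\mu_A=0$, by the corresponding martingale property of $Y$.
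\end{proof}

A random variable with law $\mu_A$ is a \emph{coalescing Brownian flow on the circle}.

\section{Convergence of the disturbance flow}\label{conv}

\begin{theorem}\label{main}
Let $\Phi^f$ be the Poisson or the lattice disturbance flow with disturbance $f$. Then $\Phi^f$ converges weakly on $(D^\circ(\R,\cD),d_D)$ to the coalescing Brownian flow on the circle, uniformly in $f\in\cD^*$ as $\lambda(f)\to0$. That is, for every bounded $d_D$-continuous function $G$,
\[
\lim_{\ve\downarrow0}\ \sup_{f\in\cD^*,\ \lambda(f)\le\ve}\Bigl|\E\,G(\Phi^f)-\int G\,d\mu_A\Bigr|=0.
\]
In particular, this convergence holds as $\rho(f)\to\infty$ and $\lambda(f)\to0$.
\end{theorem}

\begin{proof}
It suffices to prove weak convergence of $\Phi^n=\Phi^{f_n}$ for any sequence with $\lambda(f_n)\to0$. On any metric space, weak convergence of Borel probability measures follows from convergence of the integrals of bounded Lipschitz functions (see \cite[Theorem 2.1]{Bil} and its proof). So, after an affine change of $G$ and by \eqref{dom}, we may assume that $G$ is a $d_D$-continuous test function.

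Let $\Psi$ have law $\mu_A$, and fix $m$. By Lemma~\ref{approx},
\begin{align*}
|\E\,G(\Phi^n)-\E\,G(\Psi)|\le{}&|\E\,H_m(\pi_m(\Phi^n))-\E\,H_m(\pi_m(\Psi))|\\
&+3\,\E(w_m(\Phi^n)\wedge1)+3\,\E(w_m(\Psi)\wedge1).
\end{align*}
The trajectories of $\Phi^n$ from $F_m$ form a $6\lambda(f_n)$-system. By Proposition~\ref{fdd}, they converge weakly to the trajectories of $\Psi$ from $F_m$. Both $\pi_m$ and $w_m$ are measurable functions of these trajectories, and are continuous at continuous paths. Hence
\[
\limsup_{n\to\infty}|\E\,G(\Phi^n)-\E\,G(\Psi)|\le6\,\E(w_m(\Psi)\wedge1).
\]
The right side tends to $0$ as $m\to\infty$, by \eqref{osc}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Measurability}

We check the two statements left in italics in Section~\ref{space}. For $g\in\cD$, the point $(x,y)$ lies strictly above $\gr g$ exactly when the graph crosses the line $p+q=x+y$ at a point with $p>x$. That is,
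\begin{equation}\label{cross}
g^+(x)<y\quad\Longleftrightarrow\quad g^\times\Bigl(\frac{x+y}2\Bigr)<\frac{y-x}2.
\end{equation}
So $\{Z^e_t<y\}$ is open in $C^\circ$, and $Z^e_t$ is Borel.

For a disturbance flow, put $g_{kl}=\Phi_{[T_k,T_l]}$ for $k\le l$. Each $g_{kl}^+(x)$ is a random variable, and hence so is each $g_{kl}^\times(t)$, by \eqref{cross}. The map $g\mapsto g^\times$ embeds $\cD$ isometrically in $C[0,1]$. So $\cD$ is separable and $g_{kl}$ is Borel. Thus $((T_k),(g_{kl}))$ is a Borel random variable in a countable product of separable metric spaces. It determines $\Phi$, and it suffices to show that the dependence is continuous.

Let data $((T'_k),(g'_{kl}))$, with flow $\Phi'$, tend to $((T_k),(g_{kl}))$. Fix $n$ and choose $L$ with $T_{-L}<-n-2$ and $T_L>n+2$. Let $\kappa$ send $T_k$ to $T'_k$ for $|k|\le L$, be linear between these times, and have slope $1$ outside them. Then $\gamma(\kappa)\to0$. Once $\gamma(\kappa)\le1$, both $\chi_n(I)$ and $\chi_n(\kappa I)$ vanish unless $I\subseteq(-n-2,n+2)$. For such $I$, the pair $(\Phi_I,\Phi'_{\kappa I})$ is either $(\id,\id)$ or $(g_{kl},g'_{kl})$ with $|k|,|l|\le L$. Since $|\chi_n(I)-\chi_n(\kappa I)|\le\gamma(\kappa)$, we obtain
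\[
d_D^{(n)}(\Phi,\Phi')\le\gamma(\kappa)+\max_{-L\le k\le l\le L}\bigl\{d_\cD(g_{kl},g'_{kl})+\gamma(\kappa)\|g_{kl}^\times\|\bigr\}\to0.
\]

\subsection{List of notation}

\begin{tabular}{@{}ll}
$\cD$, $\cD^*$ & Monotone maps of degree one; disturbances.\\
$\rho(f)$, $\lambda(f)$ & Rate and localization constant of a disturbance.\\
$\Phi$, $\Psi$ & Disturbance flow; coalescing Brownian flow.\\
$\Gamma(\beta)$ & Coalescing system built from independent Brownian motions.\\
$C^\circ$, $D^\circ$ & Continuous and cadlag weak flows.\\
$Z^e(\phi)$ & Trajectory of $\phi$ from $e$.\\
$F_m$ & Space--time grid of starting points.\\
$\pi_m$, $w_m$ & Values of a flow on the grid; oscillation plus $1/m$.
\end{tabular}

\end{document}
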